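\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathbb O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\uu}{\underline u}
\newcommand{\Om}{\overline\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}

\title[The octonionic subsolution theorem]{A short proof of the subsolution theorem for the octonionic Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

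\begin{abstract}
Ma, Wu and Zhu showed that the Dirichlet problem for the octonionic
Monge--Amp\`ere equation $\det H(u)=f(x,u)$, with $f$ positive and
nondecreasing in $u$, is smoothly solvable whenever it has a strictly
plurisubharmonic subsolution. We give a short proof. One global maximum
principle yields the gradient, interior Hessian and mixed derivative
estimates, and one explicit supersolution controls the double normal
derivative. The algebra reduces to the fact that a certain space of real
symmetric matrices is closed under squaring. We also recover their
$C^{1,1}$ estimates for the Green function without puncturing the domain.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Smooth solvability of the real and complex Monge--Amp\`ere equations on
strictly convex and strictly pseudoconvex domains goes back to
\cite{CNS1,CKNS}. Guan and Spruck \cite{GuanSpruck} and Guan \cite{Guan}
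found that a subsolution can replace the hypothesis on the boundary. The
quaternionic version is due to Ma and Zhu \cite{Zhu,MaZhu}.

The octonionic Hessian $H(u)$ of a function on $\OO^2\cong\RR^{16}$ was
introduced by Alesker \cite{Alesker}. Its determinant has been studied on
compact manifolds by Alesker and Gordon \cite{AleskerGordon}, and through
pluripotential theory by Wang \cite{Wang}. Ma, Wu and Zhu \cite{MWZ}
recently proved the subsolution theorem for this operator and applied it to
the Green function. For constant densities there are also the general
estimates of Pidaparthy and Rubinstein \cite{PR}, which concern equations
invariant under a group acting transitively on the sphere. Our aim is a
simpler proof of the theorem of \cite{MWZ}.

\subsection{The smooth Dirichlet problem}
Section~\ref{sec:algebra} recalls the definitions of $H$ and $\det$. We call
$u$ \emph{admissible} on a set if $H(u)>0$ there.

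\begin{theorem}[{\cite[Theorem~1.1]{MWZ}}]\label{thm:main}
Consider a bounded domain $\Omega\subset\OO^2$ with smooth boundary,
boundary data $\phi\in C^\infty(\partial\Omega)$, and a density
$f=f(x,s)\in C^\infty(\Om\times\RR)$ with $f>0$ and $f_s\ge0$. If some
$\uu\in C^\infty(\Om)$ satisfies
\[
H(\uu)>0\text{ on }\Om,\qquad
\det H(\uu)\ge f(x,\uu)\text{ in }\Omega,\qquad
\uu=\phi\text{ on }\partial\Omega,
\]
then exactly one $u\in C^\infty(\Om)$ satisfies
\begin{equation}\label{eq:dirichlet}
H(u)>0\ \text{ and }\ \det H(u)=f(x,u)\ \text{ in }\Omega,\qquad
u=\phi\ \text{ on }\partial\Omega.
\end{equation}
This solution is admissible on $\Om$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{MWZ}}]\label{cor:quotient}
Let $\Gamma$ be a discrete group of translations of $\OO^2$.
Theorem~\ref{thm:main} remains true for a smooth open set
$\Omega\Subset\OO^2/\Gamma$ all of whose components have nonempty boundary.
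\end{corollary}

Like \cite{MWZ}, we use the continuity method and treat the tangential,
mixed and double normal derivatives on the boundary in turn. The only
analytic results quoted for Theorem~\ref{thm:main} are linear elliptic
theory and the Evans--Krylov estimate. The proof is simpler in three places.

The first is the algebra. The proof in \cite{MWZ} constructs the spin
representation of $\Spin(9)$, proves that it is transitive on $S^{15}$, and
computes in adapted spin frames. We use no group theory and never change
coordinates. Up to a factor, $H(u)$ is the orthogonal projection of $D^2u$
onto a space $\cV$ of real symmetric matrices that is closed under squaring.
Ellipticity and concavity are then inherited from the real $\log\det$, and
the required vector fields come from products of two elements of $\cV$.

The second is the barrier. A linear perturbation turns $\uu$ into a strict
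subsolution $w$, and $u-w$ is then a barrier on all of $\Omega$. The
resulting Lemma~\ref{lem:max} replaces the collar barrier, the local
comparison argument and the separate global maximum principles of
\cite{MWZ}.

The third is the lower bound for the tangential trace. Both \cite{MWZ} and
\cite{PR} follow the method of Trudinger \cite{Trudinger}, which first
estimates the double normal derivative at an extremal boundary point from
the differentiated equation. We compare $u$ itself with the explicit
function in \eqref{eq:psi}.

These ingredients have precedents. The projection appears in
\cite{Alesker,MWZ}, and Harvey and Lawson \cite{HL} treat the complex and
quaternionic Hessians in the same way. Lemma~\ref{lem:fields}(i) is the
infinitesimal form of Alesker's $SL_2(\OO)$ invariance \cite{Alesker},
obtained here from the classical Jordan triple product identity.
Differentiation along an affine symmetry that is almost tangent to the
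boundary is due to Caffarelli, Nirenberg and Spruck \cite{CNS3}, and is also
the method of \cite{MWZ}. Strict subsolutions serve as barriers in
\cite{GuanSpruck,PR}. Upper barriers are used to bound tangential Hessians
from below in \cite{CNS1,CKNS,Guan}. The closest to ours is that of Huang
and Zhang \cite[Proposition~2.6]{HZ}, who build on a construction of Guan
for the complex equation on strongly pseudoconvex domains. Ours has the same
shape. We let its slope become infinite where pseudoconvexity degenerates,
so that no cutoff and no hypothesis on the boundary is needed.

\subsection{The Green function}
The second theorem of \cite{MWZ} also has a short proof. A domain is
\emph{strictly octonionic pseudoconvex} if it has admissible local defining
functions. An upper semicontinuous function is \emph{plurisubharmonic} if it
is subharmonic on every affine octonionic line. We write $\lambda_1$ for the
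least eigenvalue, and we place the pole at the origin.

\begin{theorem}[{\cite[Theorem~1.3]{MWZ}}]\label{thm:green}
Suppose that $\Omega\ni0$ is smooth, bounded, connected and strictly
octonionic pseudoconvex. Exactly one plurisubharmonic function $G$ on
$\Omega$ is continuous on $\Om\setminus\{0\}$, vanishes on $\partial\Omega$,
equals $-|x|^{-6}+O(1)$ near $0$, and is a viscosity solution of
$\lambda_1(H(G))=0$ in $\Omega\setminus\{0\}$. It belongs to
$C^{1,1}_{\rm loc}(\Om\setminus\{0\})$, and
\begin{equation}\label{eq:greenbounds}
|DG|\le C|x|^{-7},\qquad |D^2G|\le C|x|^{-8}\quad\text{a.e.},
\end{equation}
with optimal exponents. In $\Omega\setminus\{0\}$ we have $\det H(G)=0$,
both almost everywhere and as a measure.
\end{theorem}

In \cite{MWZ} a small ball is removed around the pole, which requires
uniform estimates on a shrinking inner boundary. We keep the domain fixed
and smooth the point mass, in the spirit of Demailly's mass concentration
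method \cite{Demailly}. The weighted estimates then follow by
differentiating along linear vector fields, as in \cite{GMYZ,MWZ}.

Section~\ref{sec:algebra} contains the algebra,
Sections~\ref{sec:lower} and~\ref{sec:boundary} the a priori estimates, and
Section~\ref{sec:existence} the continuity method, which completes the proof
of Theorem~\ref{thm:main}. Section~\ref{sec:green} deduces
Theorem~\ref{thm:green}.

\section{The octonionic Hessian and linear algebra}\label{sec:algebra}

For real matrices we write $S:S'=\tr(S^\top S')$ and $|S|^2=S:S$. We need
two facts about the octonions \cite{Baez}:
\begin{equation}\label{eq:oct}
|yz|=|y|\,|z|,\qquad
\langle y\bar\eta,z\rangle=\langle y,z\eta\rangle.
\end{equation}
Let $R_z$ be the real $8\times8$ matrix of $\eta\mapsto z\eta$. The first
identity says that $R_z^\top R_z=R_zR_z^\top=|z|^2I_8$.

\subsection{Real representations}
A Hermitian matrix
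$A=\bigl(\begin{smallmatrix}s_1&z\\ \bar z&s_2\end{smallmatrix}\bigr)$, with
$s_1,s_2\in\RR$ and $z\in\OO$, has determinant $\det A=s_1s_2-|z|^2$. It is
positive if $s_1>0$ and $\det A>0$. We identify $A$ with the real matrix
\[
[s_1,s_2,z]:=\begin{pmatrix}s_1I_8&R_z\\ R_z^\top&s_2I_8\end{pmatrix},
\]
and write $\cV\subset\Sym(16)$ for the space of these matrices. From now on
products, inverses and traces are those of real matrices, while $\det$ keeps
its octonionic meaning. Block multiplication gives
\begin{equation}\label{eq:square}
A^2=(s_1+s_2)A-(\det A)I.
\end{equation}
Thus $\cV$ is closed under squares and inverses. Let $\lambda_1\le\lambda_2$
be the roots of $\lambda^2-(s_1+s_2)\lambda+\det A$. Since
$\tr A=8(\lambda_1+\lambda_2)$, the spectrum of $A$ consists of eight copies
of each root. Hence the real determinant of $A$ is $(\det A)^8$, and $A$ is
positive exactly when it is positive definite as a real matrix.

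\subsection{The operator}
Let $e_0=1,e_1,\dots,e_7$ be the standard basis of $\OO$, and write the
components of $x\in\OO^2$ as $\sum_px_{ip}e_p$, $i=1,2$. The octonionic
Hessian of a real function $u$ is
\[
H(u)_{ij}=\sum_{p,q=0}^7e_p\bar e_q\,u_{x_{ip}x_{jq}}.
\]
So $H(u)=\cH(D^2u)$, where the linear map $\cH:\Sym(16)\to\cV$ is determined
by
\[
\cH(\xi\otimes\xi)=\bigl[\,|\xi_1|^2,|\xi_2|^2,\xi_1\bar\xi_2\,\bigr],
\qquad \xi=(\xi_1,\xi_2)\in\OO^2.
\]
The map $\frac18\cH$ is the orthogonal projection onto $\cV$, that is,
\begin{equation}\label{eq:proj}
A:S=\tfrac18\,A:\cH(S)\qquad(A\in\cV,\ S\in\Sym(16)).
\end{equation}
It suffices to check this for $S=\xi\otimes\xi$. By \eqref{eq:oct} and
$R_z:R_y=8\langle z,y\rangle$, both sides then equal
$s_1|\xi_1|^2+s_2|\xi_2|^2+2\langle\xi_1,z\xi_2\rangle$.

On the convex cone $\{\cH(S)>0\}$, put
\[
F(S):=\log\det\cH(S)=\tfrac18\log{\det}_{\RR}\,\cH(S).
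\]
The real $\log\det$ is concave, with gradient $A^{-1}$ at $A>0$. Therefore
$F$ is concave, and \eqref{eq:proj} with $A=\cH(S)^{-1}$ gives
\begin{equation}\label{eq:DF}
DF(S)=\cH(S)^{-1}>0,\qquad DF(S):S=2.
\end{equation}

\subsection{Two algebraic lemmas}
\begin{lemma}\label{lem:Pi}
For a unit vector $\nu$, the matrix $\Pi_\nu:=I-\cH(\nu\otimes\nu)$ is an
orthogonal projection with $\Pi_\nu\nu=0$. For $S\in\Sym(16)$ and $r\in\RR$,
\begin{equation}\label{eq:expand}
\det\cH(S+r\,\nu\otimes\nu)=\det\cH(S)+r\,\Pi_\nu:S.
\end{equation}
If $\cH(S)>0$, then $\Pi_\nu:S$ and $\tr S$ are positive, and
\begin{equation}\label{eq:hadamard}
\det\cH(S)\le(\Pi_\nu:S)\,\tr S.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $E=\cH(\nu\otimes\nu)$ has $s_1+s_2=1$ and $\det E=0$, so it is
an orthogonal projection of rank eight. By \eqref{eq:proj},
$E\nu\cdot\nu=\frac18E:E=1$, whence $E\nu=\nu$.

Write $\cH(S)=A=[s_1,s_2,z]$. Since
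$\Pi_\nu=[\,|\nu_2|^2,|\nu_1|^2,-\nu_1\bar\nu_2\,]$,
\[
\det(A+rE)-\det A
=r\bigl(s_1|\nu_2|^2+s_2|\nu_1|^2-2\langle z,\nu_1\bar\nu_2\rangle\bigr)
=\tfrac r8\,\Pi_\nu:A=r\,\Pi_\nu:S.
\]
The last assertion follows from $\Pi_\nu:S=\frac18\Pi_\nu:A\ge\lambda_1$,
$\tr S=\frac18\tr A=\lambda_1+\lambda_2$ and $\det A=\lambda_1\lambda_2$.
\end{proof}

Let $\cM$ be the linear span of the products $PQ$ with $P,Q\in\cV$. It is
closed under transposition.

\begin{lemma}\label{lem:fields}
\textup{(i)} If $M\in\cM$ and $\cH(S)>0$, then
$DF(S):(M^\top S+SM)=\frac14\tr M$.

\textup{(ii)} Given $\nu,\xi\in\RR^{16}$ with $|\nu|=1$, there is $M\in\cM$
with $M\nu=\xi$ and $|M|\le C|\xi|$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
(i) Being closed under squares, $\cV$ is closed under $P\circ Q=PQ+QP$. The
identity
\[
2(PQA+AQP)=P\circ(Q\circ A)-Q\circ(P\circ A)+(P\circ Q)\circ A
\]
then shows that $MA+AM^\top\in\cV$ for $M\in\cM$ and $A\in\cV$. With
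$A=\cH(S)^{-1}$, \eqref{eq:proj} gives
\[
A:(M^\top S+SM)=(MA+AM^\top):S=\tfrac18(MA+AM^\top):A^{-1}=\tfrac14\tr M.
\]

(ii) The products $[0,0,y][0,0,1]$, $[0,0,z][0,1,0]$ and $[0,0,z][1,0,0]$
send $\nu$ to
\[
(R_y\nu_1,R_y^\top\nu_2),\qquad(R_z\nu_2,0),\qquad(0,R_z^\top\nu_1).
\]
The linear maps $z\mapsto R_z\nu_i$ and $z\mapsto R_z^\top\nu_i$ multiply
lengths by $|\nu_i|$. If $|\nu_2|^2\ge\frac12$, add the first two products,
choosing $y$ to match $\xi_2$ and then $z$ to match $\xi_1$. Otherwise add
the first and third, choosing $y$ to match $\xi_1$ and then $z$ to match
$\xi_2$.
\end{proof}

\section{A maximum principle and reduction to the boundary}\label{sec:lower}

For $0\le t\le1$ we consider the problem
\begin{equation}\label{eq:path}
F(D^2u)=g(x,u),\quad u|_{\partial\Omega}=\phi,\qquad
g(x,s):=(1-t)F(D^2\uu(x))+t\log f(x,s).
\end{equation}
Here $g_s\ge0$ and $g(x,\uu)\le F(D^2\uu)$. In this section and the next,
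$u\in C^\infty(\Om)$ is a solution that is admissible on $\Om$, and
\[
a:=H(u)^{-1},\qquad L:=a:D^2,\qquad\cT:=\tr a.
\]
The positive constants $c,C,C_0,C_1$ depend only on $\Omega$, $f$ and $\uu$.
Let $d$ be the distance to $\partial\Omega$. It is smooth on a collar
$\{x\in\Om:d\le d_0\}$, where we put $\nu=Dd$.

\subsection{A strict subsolution}
Let $\zeta\in C^\infty(\Om)$ solve the linear problem
\[
H(\uu)^{-1}:D^2\zeta=1,\qquad\zeta|_{\partial\Omega}=0.
\]
Then $\zeta\le0$, and
$F(D^2\uu+\varepsilon D^2\zeta)=F(D^2\uu)+\varepsilon+O(\varepsilon^2)$ by
\eqref{eq:DF}. Fix $w=\uu+\varepsilon\zeta$ with $\varepsilon>0$ small, and
then a small $\delta>0$, so that on $\Om$, for all $t$,
\[
\cH(D^2w-\delta I)>0,\qquad
F(D^2w-\delta I)\ge F(D^2\uu)+\delta\ge g(x,w)+\delta.
\]
Set $v=u-w$. The first inequality and \eqref{eq:proj} give
$Lw>\delta\cT$. By concavity,
$F(D^2w-\delta I)\le F(D^2u)-Lv-\delta\cT$, so the second gives
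\begin{equation}\label{eq:Lv}
Lv\le g(x,u)-g(x,w)-\delta-\delta\cT.
\end{equation}
In particular $Lv<0$ wherever $v<0$, so $v$ has no negative minimum. Since
$\Delta u>0$, the function $u$ lies below the harmonic extension of $\phi$.
Hence
\begin{equation}\label{eq:C0}
0\le v\le C_0d\ \text{ in }\Omega,\qquad
Dv=v_\nu\nu\ \text{ and }\ 0\le v_\nu\le C_0\ \text{ on }\partial\Omega.
\end{equation}
Thus $u$ is bounded, and so are $g$ and its partial derivatives at $(x,u)$.
It follows that
\begin{equation}\label{eq:bounds}
g(x,u)-g(x,w)\le C_1v,\qquad c\le\det H(u)\le C,\qquad
\cT\ge16\,(\det H(u))^{-1/2}\ge c,
\end{equation}
where we used $\cT=8(\lambda_1^{-1}+\lambda_2^{-1})$.

\subsection{The maximum principle}
\begin{lemma}\label{lem:max}
Let $K>0$, and let $b\in C(\Om)$ satisfy $b\le0$ on $\partial\Omega$.
Suppose that on the open set $\{b>0\}$ the function $b$ is $C^2$ and
$Lb\ge-K\cT$. Then $b\le CKd$ in $\Omega$.
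\end{lemma}

\begin{proof}
We may take $K=1$. On $\{b>0\}$ we have $L(b+w/\delta)>0$, so $b+w/\delta$
attains its maximum at a point where $b\le0$. Therefore
$b\le m:=(\max w-\min w)/\delta$.

Fix $\Lambda>\max\{1,C_1m\}/\delta$. At a positive maximum of $b-\Lambda v$
we would have $b>0$ and $C_1v<C_1m/\Lambda<\delta$. By \eqref{eq:Lv} and
\eqref{eq:bounds}, this gives $L(b-\Lambda v)\ge(\Lambda\delta-1)\cT>0$,
which is impossible. Hence $b\le\Lambda v\le\Lambda C_0d$.
\end{proof}

\begin{corollary}\label{cor:reduction}
On $\Om$ we have $|Du|\le C$ and
$|D^2u|\le C(1+\max_{\partial\Omega}|D^2u|)$.
\end{corollary}

\begin{proof}
Let $e$ be a constant unit vector. Where $u_e>0$, we have
$Lu_e=g_e+g_su_e\ge-C\cT$. Lemma~\ref{lem:max} applies to
$u_e-\max_{\partial\Omega}|Du|$, and with \eqref{eq:C0} it bounds $Du$.
Where $u_{ee}>0$, concavity now gives
\[
Lu_{ee}\ge g_{ee}+2g_{es}u_e+g_{ss}u_e^2+g_su_{ee}\ge-C\cT.
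\]
Applied to $u_{ee}-\max_{\partial\Omega}|D^2u|$, the lemma bounds the
eigenvalues of $D^2u$ from above. Their sum is positive, so it bounds them
from below as well.
\end{proof}

\section{Second derivative estimates on the boundary}\label{sec:boundary}

\subsection{Tangential and mixed derivatives}
Differentiating $Dv=v_\nu Dd$ along $\partial\Omega$ gives
\begin{equation}\label{eq:tangential}
D^2v(\tau,\sigma)=v_\nu\,D^2d(\tau,\sigma)
\qquad\text{for tangent vectors }\tau,\sigma.
\end{equation}
By \eqref{eq:C0}, the tangential second derivatives of $u$ are bounded.

\begin{proposition}\label{prop:mixed}
If $\tau$ is a unit tangent vector at $p\in\partial\Omega$, then
$|D^2u(\tau,\nu)|\le C$ at $p$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:fields}(ii) provides $M\in\cM$ with $|M|\le C$ and
$M^\top\nu(p)=-D^2d(p)\tau$. Let
\[
T:=\bigl(\tau+M(x-p)\bigr)\cdot D.
\]
At $p$ we have $Td=0$ and $D(Td)=M^\top\nu+D^2d\,\tau=0$. Hence, for a
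uniform constant $K$,
\[
|Tv|=v_\nu|Td|\le K|x-p|^2\qquad\text{on }\partial\Omega.
\]
Since $D^2(Tu)=T(D^2u)+M^\top D^2u+D^2u\,M$, Lemma~\ref{lem:fields}(i) gives
\begin{equation}\label{eq:LTu}
L(Tu)=T\bigl(F(D^2u)\bigr)+\tfrac14\tr M.
\end{equation}
The right side is bounded, by the equation and the gradient estimate. Also
$|L(Tw)|\le C\cT$ and $L|x-p|^2=2\cT$. Lemma~\ref{lem:max} therefore applies
to $b=\pm Tv-K|x-p|^2$, and yields
\[
|Tv|\le K|x-p|^2+Cd\qquad\text{in }\Omega.
\]
Thus $\partial_\nu(Tv)=D^2v(\tau,\nu)+Dv\cdot M\nu$ is bounded at $p$, and
the claim follows.
\end{proof}

\subsection{The double normal derivative}
On the collar, define the tangential trace and two fixed smooth functions by
\[
\Delta':=\Pi_\nu:D^2,\qquad\beta:=\Delta'w,\qquad k:=-\frac{\Delta'd}{\beta}.
\]
Here $\beta\ge c$ by Lemma~\ref{lem:Pi}, while $k$ may change sign. The
range of $\Pi_\nu$ is orthogonal to $\nu$, so \eqref{eq:tangential} gives
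\begin{equation}\label{eq:trace}
\Delta'u=\beta\,(1-kv_\nu)\qquad\text{on }\partial\Omega.
\end{equation}
A lower bound for $\Delta'u$ is therefore just a sharper bound for $v_\nu$.

\begin{proposition}\label{prop:trace}
We have $\Delta'u\ge c$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $N>\max\{1,C_0/d_0\}$ and $0<\mu\le\frac12$. On
$U=\{x\in\Om:d<d_0,\ k>0\}$, set
\begin{equation}\label{eq:psi}
\psi:=\frac{(1-\mu)\,d}{k}+Nd^2.
\end{equation}
We claim that $v\le\psi$ on $U$ for a uniform choice of $N$ and $\mu$. This
gives $kv_\nu\le1-\mu$ at boundary points where $k>0$. The same inequality
holds where $k\le0$, because $v_\nu\ge0$. By \eqref{eq:trace}, the claim
thus implies $\Delta'u\ge\mu\beta$.

Since $v\le C_0d$, the inequality $v\le\psi$ can fail only in the compact
set
\[
U'=\{d\le C_0/N,\ k\ge1/(2C_0)\}\subset U,
\]
and not on $\partial\Omega$. If it fails, then $v-\psi$ has an interior
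maximum at a point of $U'$, and there $D^2u\le D^2w+D^2\psi$.

On $U'$, the function $1/k$ and its first two derivatives are bounded
independently of $N$ and $\mu$. As $\Pi_\nu Dd=0$, the terms of $D^2\psi$
with a factor $Dd$ do not contribute to $\Delta'\psi$. At the maximum point
we therefore have $\Delta u\le CN$ and
\[
\Delta'u\le\beta+\Bigl(\frac{1-\mu}{k}+2Nd\Bigr)\Delta'd
+(1-\mu)\,d\,\Delta'\frac1k
\le\mu\beta+(C-2N\beta k)\,d,
\]
with $C$ independent of $N$ and $\mu$. Since $\beta k\ge c$ on $U'$, we can
fix $N$ so large that the last term is nonpositive. Then \eqref{eq:bounds}
and \eqref{eq:hadamard} give
\[
c\le\det H(u)\le\Delta'u\cdot\Delta u\le CN\mu,
\]
which is false for small $\mu$. This proves the claim.
\end{proof}

At a boundary point, write $D^2u=S'+u_{\nu\nu}\,\nu\otimes\nu$. The
tangential and mixed estimates say that $|S'|\le C$. Since
$\Pi_\nu:S'=\Delta'u$, formula \eqref{eq:expand} reads
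\begin{equation}\label{eq:normal}
\det H(u)=\det\cH(S')+u_{\nu\nu}\,\Delta'u.
\end{equation}
So $|u_{\nu\nu}|\le C$ by Proposition~\ref{prop:trace}. With
Corollary~\ref{cor:reduction} and $\det H(u)\ge c$, we conclude that
\begin{equation}\label{eq:C2}
\|u\|_{C^2(\Om)}\le C,\qquad cI\le H(u)\le CI.
\end{equation}

\section{Existence, uniqueness and translation quotients}\label{sec:existence}

We use the global Evans--Krylov estimate \cite{Evans,Krylov} in the
following form; see \cite[Theorem~1.4(b)]{SS}. If
$\widehat F:\Sym(n)\to\RR$ is concave and uniformly elliptic, and
$\Omega\subset\RR^n$ is smooth and bounded, then every $u\in C^\infty(\Om)$
satisfies
\begin{equation}\label{eq:EK}
\|u\|_{C^{2,\alpha}(\Om)}\le C\bigl(\|u\|_{C^0(\Om)}
+\|\widehat F(D^2u)-\widehat F(0)\|_{C^1(\Om)}
+\|u|_{\partial\Omega}\|_{C^3(\partial\Omega)}\bigr).
\end{equation}
Here $\alpha\in(0,1)$ and $C$ depend only on $\Omega$ and the ellipticity
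constants.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the constants of \eqref{eq:C2}, let
\[
\widehat F(S):=\min\{\log\det A+A^{-1}:S-2\ \mid\ A\in\cV,\ cI\le A\le CI\}.
\]
This operator is concave and uniformly elliptic. By \eqref{eq:DF}, it is a
minimum of tangent planes of the concave function $F$, and it equals $F$
wherever $cI\le\cH(S)\le CI$. So \eqref{eq:C2} and \eqref{eq:EK} bound the
smooth admissible solutions of \eqref{eq:path} in $C^{2,\alpha}(\Om)$,
uniformly in $t$. By Schauder theory \cite[Chapters~6 and~17]{GT}, every
$C^{2,\alpha}(\Om)$ solution that is admissible on $\Om$ is smooth on $\Om$.

Consider the set of $t\in[0,1]$ for which \eqref{eq:path} has such a
solution. It contains $0$, where $\uu$ is a solution. It is closed by the
$C^{2,\alpha}$ bound and \eqref{eq:C2}. It is open by the implicit function
theorem: since $g_s\ge0$, the linearization $L-g_s$ maps the functions in
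$C^{2,\alpha}(\Om)$ that vanish on $\partial\Omega$ isomorphically onto
$C^\alpha(\Om)$ \cite[Theorem~6.14]{GT}. Hence it contains $t=1$, which
proves existence.

Let $u_1,u_2\in C^\infty(\Om)$ solve \eqref{eq:dirichlet}. Both are
admissible on $\Om$, because $f>0$ there. On $\{u_2>u_1\}$, concavity gives
\begin{equation}\label{eq:comparison}
H(u_1)^{-1}:D^2(u_2-u_1)\ge F(D^2u_2)-F(D^2u_1)\ge0.
\end{equation}
By the weak maximum principle this set is empty. By symmetry, $u_1=u_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quotient}]
Constant vector fields and $H$ descend to the quotient. The linear Dirichlet
problems are uniquely solvable because every component has a boundary, and
\eqref{eq:EK} still holds because it is assembled from local estimates. The
only objects that do not descend are $T$ and $|x-p|^2$ in
Proposition~\ref{prop:mixed}. They are defined on a ball $B_{2r}(p)$ with
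$r$ independent of $p$. Since $Tv$ is bounded there, we may enlarge $K$ so
that $b<0$ for $|x-p|\ge r$. We then apply Lemma~\ref{lem:max} to
$\max\{b,0\}$, extended by zero. The rest of the proof is unchanged.
\end{proof}

\section{The Green function}\label{sec:green}

We now prove Theorem~\ref{thm:green}. Balls are centered at $0$, and
$\Om\subset B_R$. Constants in this section do not depend on the parameter
$\varepsilon$ introduced below.

\subsection{The approximating problems}
Formula \eqref{eq:tangential} holds for any function vanishing on the
boundary. Applied to an admissible local defining function, it shows that
$\Delta'd<0$ on $\partial\Omega$. By \eqref{eq:expand}, $H(-d+Nd^2)$ has
positive determinant and trace on $\partial\Omega$ for large $N$, so
$-d+Nd^2$ is admissible in a thin collar. Its regularized maximum with a
small positive multiple of $|x|^2-R^2$ gives a defining function $\rho$ that
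is admissible on $\Om$.

For $0<\varepsilon\le1$, put $r=(|x|^2+\varepsilon^2)^{1/2}$ and
$\Phi=-r^{-6}$. The matrix
\[
H(\Phi)=48r^{-8}I-48r^{-10}\cH(x\otimes x)
\]
has eigenvalues $48\varepsilon^2r^{-10}$ and $48r^{-8}$. Fix
$\chi\in C_c^\infty(\Omega)$ equal to $1$ near $0$. For a large fixed
$\Lambda$ we have $H(\chi\Phi+\Lambda\rho)\ge H(\Phi)>0$. With this
subsolution, Theorem~\ref{thm:main} gives a smooth admissible
$u=u_\varepsilon$ such that
\[
\det H(u)=f_\varepsilon:=\det H(\Phi)=48^2\varepsilon^2r^{-18},
\qquad u|_{\partial\Omega}=0.
\]
Subharmonicity and comparison as in \eqref{eq:comparison} yield
\begin{equation}\label{eq:greenC0}
\chi\Phi+\Lambda\rho\le u\le0,\qquad|u-\Phi|\le C.
\end{equation}
Thus $1-u\le C|x|^{-6}$ in $\Omega$, and $|Du|\le C$ on $\partial\Omega$.

\subsection{Weighted estimates}
Define $L$ and $\cT$ as before, and let $g=\log f_\varepsilon$. For
$M\in\cM$ with $|M|\le C$, put $Y=Mx\cdot D$. Since $g+18\log r$ is
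constant, $|Yg|+|Y^2g|\le C$. By Lemma~\ref{lem:fields}(i), the function
$t\mapsto F(e^{tM^\top}Se^{tM})$ has derivative $\frac14\tr M$ for small $t$
whenever $\cH(S)>0$. Hence, near any interior point and for small $t$,
\[
F\bigl(D^2_x[u(e^{tM}x)]\bigr)=g(e^{tM}x)+\tfrac t4\tr M.
\]
Differentiating once and twice at $t=0$ and using concavity, we get
$|L(Yu)|\le C$ and $L(Y^2u)\ge-C$. Since $Lu=2$, the maximum principle gives
\begin{equation}\label{eq:Y}
|Yu|\le\max_{\partial\Omega}|Yu|-Cu,\qquad
Y^2u\le\max_{\partial\Omega}Y^2u-Cu.
\end{equation}
Given $x\ne0$ and a unit vector $e$, Lemma~\ref{lem:fields}(ii) lets us
choose $M$ with $Mx=|x|e$. The first inequality then gives
$|Du|\le C|x|^{-7}$.

To use the second, we bound $D^2u$ on $\partial\Omega$. By
\eqref{eq:greenC0}, there is a fixed ball $B_s\Subset\Omega$ with $u\le-1$
on $\partial B_s$ for all small $\varepsilon$. Let
$\Omega'=\Omega\setminus\overline B_s$. The function $u$ lies below the
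harmonic function on $\Omega'$ equal to $-1$ on $\partial B_s$ and $0$ on
$\partial\Omega$. Hopf's lemma gives $u_\nu\le-c$, and so
$\Delta'u=u_\nu\Delta'd\ge c$ on $\partial\Omega$.

On $\Omega'$ we have $f_\varepsilon+|Dg|+|Du|\le C$, and hence $\cT\ge c$.
Take $T$ as in Proposition~\ref{prop:mixed} and $b=\pm Tu-K|x-p|^2$, with
$K$ large. Then $b\le0$ on $\partial\Omega$, $b\le C$ on $\partial B_s$, and
$Lb\ge-C\cT$ in $\Omega'$ by \eqref{eq:LTu}. Since $L\rho\ge c\cT$, the
maximum principle gives $b\le-C\rho$ in $\Omega'$, which bounds the mixed
derivatives. Now \eqref{eq:tangential}, with $u$ in place of $v$, and
\eqref{eq:normal} give $|D^2u|\le C$ on $\partial\Omega$.

When $Mx=|x|e$, we have $Y^2u=|x|^2u_{ee}+Du\cdot M^2x$ at $x$. So
\eqref{eq:Y} gives $u_{ee}\le C|x|^{-8}$. As $\Delta u>0$, it follows that
$|D^2u|\le C|x|^{-8}$.

\subsection{Passage to the limit and uniqueness}
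Along a sequence $\varepsilon\to0$, the functions $u_\varepsilon$ converge
in $C^1_{\rm loc}(\Om\setminus\{0\})$ to some
$G\in C^{1,1}_{\rm loc}(\Om\setminus\{0\})$. The limit vanishes on
$\partial\Omega$ and satisfies \eqref{eq:greenbounds} and
$|G+|x|^{-6}|\le C$. Set $G(0)=-\infty$. Away from $0$ we have
$0<\lambda_1(H(u_\varepsilon))\le f_\varepsilon^{1/2}\to0$ locally
uniformly. By stability, $\lambda_1(H(G))=0$ there in the viscosity sense,
and hence at almost every point.

We quote two facts from \cite[Proposition~3.1.8 and
Theorem~3.2.7]{Alesker}. A $C^2$ function is plurisubharmonic exactly when
$H\ge0$. The Monge--Amp\`ere measure of continuous plurisubharmonic
functions is weakly continuous under locally uniform convergence. Thus $G$
is plurisubharmonic with zero measure away from $0$. The sub-mean value
inequality at $0$ is trivial, so $G$ is plurisubharmonic in $\Omega$.

Let $\widetilde G$ be another function with the defining properties in
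Theorem~\ref{thm:green}, and fix $0<\theta<1$. If $s$ is small, and
$\varepsilon$ is small in terms of $s$ and $\theta$, then \eqref{eq:greenC0}
gives
\begin{equation}\label{eq:sandwich}
(1+\theta)u_\varepsilon\le\widetilde G
\le(1-\theta)u_\varepsilon+\theta(R^2-|x|^2)
\end{equation}
on the boundary of $\Omega\setminus\overline B_s$. Inside this set the left
side has $\lambda_1(H)>0$, and the right side has
$\lambda_1(H)\le f_\varepsilon^{1/2}-16\theta<0$. Both sides are smooth, so
the definition of a viscosity solution excludes an interior extremum that
violates \eqref{eq:sandwich}. Letting $\varepsilon$, $s$ and $\theta$ tend
to zero in this order gives $\widetilde G=G$.

Finally, the Green function of the unit ball is $1-|x|^{-6}$, so neither
exponent in \eqref{eq:greenbounds} can be improved. This proves
Theorem~\ref{thm:green}.\qed

\end{document}
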